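\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title[The $\Z$-graded identities of $U_1$: a short proof]{A short proof of the basis theorem for the $\Z$-graded identities of $U_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_1=\operatorname{Der}K[t,t^{-1}]$, with its usual $\Z$-grading. Fidelis and Koshlukov showed that in characteristic zero the graded identities of this Lie algebra follow from two families of identities, of lengths two and three. We give a short self-contained proof, which applies without change to infinite fields of characteristic $p\ne 2,5$. In characteristic $5$ the two families turn out to be insufficient, and the same proof shows that one more family, of length four, completes the basis. We deduce the corresponding results for $W_1=\operatorname{Der}K[t]$.
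\end{abstract}

\maketitle

\section{Introduction}

Explicit bases of graded identities are known for only a few Lie algebras, and several of these have homogeneous components of dimension at most one. Koshlukov \cite{K} treated the gradings on $sl_2(K)$, and Fidelis, Diniz and de Souza \cite{CDF} studied the Pauli and Cartan gradings on $sl_n(K)$. Among infinite dimensional algebras, Freitas, Koshlukov and Krasilnikov \cite{FKK} found a basis of the $\Z$-graded identities of $W_1=\operatorname{Der}K[t]$ in characteristic zero. Fidelis and Koshlukov \cite{FK} then proved that identities of lengths two and three form a basis for $U_1=\operatorname{Der}K[t,t^{-1}]$. They dealt with characteristic two separately in \cite{FK2}. The Virasoro algebra was considered by Fidelis, Diniz and Koshlukov \cite{FDK}, whose analysis was corrected and completed by Ferrari Ruffino \cite{FR}.

The proof in \cite{FK} classifies the tuples of degrees for which every monomial is an identity, examines the monomials of length four permutation by permutation, and passes to greater lengths through three lemmas on reducible monomials. Much of this is done a second time in positive characteristic. A long case analysis in length four is also needed in \cite{FR}.

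The purpose of this paper is to prove the main theorem of \cite{FK} by a much shorter argument. We show by induction that, modulo the proposed basis, each multilinear component has dimension at most one. The monomials ending in a given variable span at most a line, and so do the monomials containing a given commutator $[x_i,x_j]$. Every nonzero monomial can be rewritten so as to end in either of two different variables. Together with one counting lemma, this shows that two distinct lines can occur only if there are four variables and their degrees satisfy a Fibonacci recurrence of period four. Such a recurrence has a nonzero solution only in characteristic $5$.

The argument thus covers characteristic zero and all odd characteristics $p\neq5$ at once. The exception is genuine. Theorem~4.1 of \cite{FK} is stated for every odd $p$, but we show that it fails for $p=5$, and we supply the missing identities. (For the Virasoro algebra, additional generators in characteristics $5$ and $7$ appear in \cite{FR}.)

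No result of the papers above is used in our proofs, but several ideas come from them. The plan of showing that monomials are proportional, by an induction in which a commutator is substituted for a variable, is that of \cite{FK}; see also \cite{FKK,CDF}. Lemma~\ref{basic} contains the observations of \cite[Proposition~3.2 and Theorem~4.4]{FK}. Proposition~\ref{good} is a compact form, with a different proof, of the classification in \cite[Propositions~3.4 and~4.10]{FK}. The simplification lies in Lemmas~\ref{merge} and~\ref{partner} and in the proof of Proposition~\ref{dim}.

\section{Definitions and preliminary results}

Throughout, $K$ is an infinite field with $\chr K\ne2$. The derivations $e_a=t^{a+1}d/dt$, $a\in\Z$, form a basis of $U_1$, and
\begin{equation}\label{mult}
[e_a,e_b]=(b-a)e_{a+b}.
\end{equation}
We grade $U_1$ by placing $e_a$ in degree $a$. The $e_a$ with $a\ge-1$ span the graded subalgebra $W_1$.

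Let $L\langle X\rangle$ be the free Lie algebra on the variables $x_i^a$ ($i\ge1$, $a\in\Z$), graded so that $x_i^a$ has degree $a$. Superscripts are often omitted. A \emph{graded identity} of a $\Z$-graded Lie algebra $L$ is an element of $L\langle X\rangle$ killed by all graded homomorphisms to $L$. These identities form a \emph{$T_\Z$-ideal} $T_\Z(L)$, that is, an ideal stable under graded endomorphisms. A \emph{basis} of the identities is a set generating $T_\Z(L)$ as a $T_\Z$-ideal. Since $K$ is infinite, $T_\Z(L)$ is spanned by multihomogeneous polynomials.

A \emph{monomial} is a commutator of variables with any arrangement of brackets, and its \emph{length} is the number of its letters. We write $[u,v,v']$ for $[[u,v],v']$, and similarly for longer commutators. A \emph{monomial on} a finite set $S$ of variables contains each element of $S$ exactly once and no other variable. The \emph{weight} $w(u)$ of a monomial $u$ is its $\Z$-degree regarded as an element of $K$.

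\begin{definition}
A monomial is \emph{regular} if $w(u)\ne w(v)$ for each of its subcommutators $[u,v]$, including the monomial itself. A finite nonempty multiset of weights is \emph{good} if there is a regular monomial on a set of variables with these weights.
\end{definition}

Let $\varepsilon\colon L\langle X\rangle\to U_1$ be the homomorphism with $\varepsilon(x_i^a)=e_a$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] A multihomogeneous polynomial $f$ lies in $T_\Z(U_1)$ if and only if $\varepsilon(f)=0$. The $T_\Z$-ideal $T_\Z(U_1)$ is generated by its multilinear elements.
\item[(ii)] A monomial $M$ is regular if and only if $\varepsilon(M)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The components of $U_1$ are one-dimensional, so every graded evaluation of $f$ is a multiple of $\varepsilon(f)$. This gives the first claim. Next, if a variable occurs $m$ times in each monomial of $f$, replace its occurrences by $m$ new variables of the same degree, using the same $m$ variables in every monomial. Doing this for all variables gives a multilinear $\tilde f$ with $\varepsilon(\tilde f)=\varepsilon(f)$, from which $f$ is recovered by identifying variables.

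(ii) By \eqref{mult}, $\varepsilon(M)$ is a basis vector multiplied by the product of the scalars $w(v)-w(u)$ over all subcommutators $[u,v]$ of $M$.
\end{proof}

We can now state the theorem. In characteristic zero it is \cite[Theorem~2.3]{FK}, and in positive characteristic it is \cite[Theorem~4.1]{FK} for $p\ne5$.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero, or an infinite field of characteristic $p\ne2,5$. A basis of the $\Z$-graded identities of $U_1$ is given by the polynomials
\begin{gather}
[x_1^a,x_2^b],\qquad a,b\in\Z,\quad a=b\text{ in }K,\label{id2}\\
\alpha[x_1^a,x_2^b,x_3^c]-\beta[x_1^a,x_3^c,x_2^b],\qquad a,b,c\in\Z,\label{id3}
\end{gather}
where $\alpha=(c-a)(b-c-a)$ and $\beta=(b-a)(c-b-a)$.
\end{theorem}

\section{$\Z$-Graded identities of $U_1$ in characteristic different from two and five}\label{proof}

The restriction $\chr K\ne5$ will not be used until the last line of the proof of Proposition~\ref{dim}.

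Let $I$ be the $T_\Z$-ideal generated by \eqref{id2} and \eqref{id3}. By \eqref{mult},
\begin{equation}\label{values}
[e_a,e_b,e_c]=\beta e_{a+b+c},\qquad [e_a,e_c,e_b]=\alpha e_{a+b+c},
\end{equation}
so Lemma~\ref{basic} gives $I\subseteq T_\Z(U_1)$. Fix a $T_\Z$-ideal $J$ with $I\subseteq J\subseteq T_\Z(U_1)$; for Theorem~\ref{main} we need only $J=I$. We work in $F=L\langle X\rangle/J$. A monomial that is not regular is a consequence of \eqref{id2}, while a regular one is not killed by $\varepsilon$. Hence \emph{a monomial is nonzero in $F$ if and only if it is regular}.

Let $P(S)\subseteq F$ be the span of the monomials on $S$. Our goal is to prove that $\dim P(S)\le1$.

\begin{lemma}\label{three}
If $|S|\le3$, then $\dim P(S)\le1$.
\end{lemma}

\begin{proof}
This is clear for $|S|\le2$. For three variables, $P(S)$ is spanned by the two monomials in \eqref{id3}. If $(\alpha,\beta)\ne(0,0)$, then \eqref{id3} is a nontrivial relation between them. If $\alpha=\beta=0$, then neither is regular, by \eqref{values}, and both vanish in $F$.
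\end{proof}

\begin{lemma}\label{last}
Let $|S|\ge2$ and $x_i\in S$. In $F$, every monomial $M$ on $S$ is a multiple of a monomial $[u,x_k]$ on $S$ with $k\ne i$.
\end{lemma}

\begin{proof}
Write $M=\pm[u,v]$ with $x_i$ occurring in $u$, and induct on the length of $v$. If $v$ is a variable, we are done. If $v=[v_1,v_2]$, then
\[
[u,v]=[[u,v_1],v_2]-[[u,v_2],v_1].
\]
Substituting $u,v_1,v_2$ for the variables in Lemma~\ref{three} shows that the two terms on the right are linearly dependent. So $M$ is a multiple of one of them, and the induction hypothesis applies.
\end{proof}

We next determine the good multisets. The obstruction is suggested by the fact that the $e_a$ with $a\le1$ span a subalgebra of $U_1$.

\begin{definition}
Let $h\in K$. A multiset of weights is \emph{$h$-degenerate} if its members can be written as $\lambda_1h,\ldots,\lambda_nh$ with integers $\lambda_i\le1$ such that $\lambda_1+\cdots+\lambda_n\ge2$. It is \emph{degenerate} if it is $h$-degenerate for some $h$.
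\end{definition}

For members $a\ne b$ of a multiset $B$, let $B_{a,b}$ be the multiset obtained by replacing one copy of $a$ and one copy of $b$ by the single weight $a+b$.

\begin{lemma}\label{merge}
Suppose that $B$ is not degenerate and $B_{a,b}$ is $h$-degenerate. Then $a,b\notin\{0,h\}$. If moreover $0\notin B$, then $h$ occurs in $B$ at least $(|B|-1)/2$ times, and equality is possible only if $h=a+b$.
\end{lemma}

\begin{proof}
Fix coefficients showing that $B_{a,b}$ is $h$-degenerate, and let $\lambda$ be the coefficient of the new member $a+b$. If $b=\delta h$ with $\delta\in\{0,1\}$, then $a=(\lambda-\delta)h$, and these coefficients make $B$ degenerate. So $b\notin\{0,h\}$, and likewise for $a$.

Now let $0\notin B$, and let $h$ occur $m$ times in $B$. Among the $|B|-2$ untouched members, $m$ equal $h$. The others differ from $0$ and $h$, so their coefficients are at most $-1$. Therefore
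\[
2\le\lambda+m-(|B|-2-m),
\]
that is, $2m\ge|B|-\lambda\ge|B|-1$. Equality forces $\lambda=1$.
\end{proof}

\begin{lemma}\label{partner}
Let $A$ be a multiset of $n$ weights, not all equal, and let $a\ne0$ occur $r\ge1$ times in $A$. Then $A$ has a member $b\ne a$ with the following property: if $B\subseteq A$ contains $a$ and $b$, is not degenerate, and has more than $n-r$ members, then $B_{a,b}$ is not degenerate.
\end{lemma}

\begin{proof}
If $0\in A$, take $b=0$ and apply Lemma~\ref{merge}. Otherwise let $m_c$ denote the multiplicity of $c$ in $A$, and choose $b\ne a$ with $m_b$ maximal. Suppose that $b$ fails for some $B$. Lemma~\ref{merge} gives $h\notin\{a,b\}$ with
\[
m_b\ge m_h\ge\frac{|B|-1}{2}\ge\frac{n-r}{2}.
\]
Since $r+m_b+m_h\le n$, equality holds throughout. Hence $a,b,h$ are the only weights in $A$, we have $m_h=m_b$, and $h=a+b$. If $h$ failed too, the same argument with $h$ in place of $b$ would give $b=a+h$, whence $2a=0$. So $h$ has the required property.
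\end{proof}

\begin{proposition}\label{good}
A multiset $A$ of weights is good if and only if it is not degenerate.
\end{proposition}

\begin{proof}
Let $A$ be $h$-degenerate. Attach the coefficients $\lambda_i$ to the corresponding variables and extend them additively to monomials, so that $w(u)=\lambda(u)h$. By induction on length, every regular monomial has $\lambda\le1$: if $[u,v]$ is regular, then $\lambda(u)$ and $\lambda(v)$ are distinct integers not exceeding $1$, so their sum is at most $1$. As $\sum\lambda_i\ge2$, no regular monomial uses all the variables.

For the converse we induct on $|A|$, the case $|A|=1$ being trivial. If $|A|\ge2$ and $A$ is not degenerate, then its members are not all equal. Lemma~\ref{partner} with $B=A$ gives $a\ne b$ such that $A_{a,b}$ is not degenerate, and hence is good. In a regular monomial for $A_{a,b}$, replace the variable of weight $a+b$ by a commutator of two new variables of weights $a$ and $b$. The result is a regular monomial for $A$.
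\end{proof}

\begin{proposition}\label{dim}
If $\chr K\ne5$, then $\dim P(S)\le1$ for every finite set $S$ of variables.
\end{proposition}

\begin{proof}
Let $S=\{x_1,\ldots,x_n\}$ be a counterexample with $n$ minimal, so that $n\ge4$. Put $w_i=w(x_i)$, and let $A$ be the multiset of these weights. Define
\[
Q_k=[P(S\setminus\{x_k\}),x_k],
\]
and let $C_{ij}$ be the span of the monomials on $S$ having $[x_i,x_j]$ as a subcommutator. The space $C_{ij}$ is the image of a multilinear component in $n-1$ variables under the substitution of $[x_i,x_j]$ for one variable. By minimality, every $Q_k$ and every $C_{ij}$ has dimension at most one.

By a \emph{line} we mean a one-dimensional subspace of $P(S)$ spanned by a monomial. There are at least two lines. For a line $\ell$ put
\[
N(\ell)=\{k\mid Q_k=\ell\}.
\]
These sets are pairwise disjoint. Lemma~\ref{last} shows that $N(\ell)$ contains an index different from any prescribed one, so $|N(\ell)|\ge2$.

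Call a pair $\{i,j\}$ \emph{safe} if $w_i\ne w_j$ and the following holds for every $k\notin\{i,j\}$: if the multiset $B$ of weights of $S\setminus\{x_k\}$ is good, then so is $B_{w_i,w_j}$. By Proposition~\ref{good}, we may read ``good'' here as ``not degenerate''.

\smallskip
\emph{Step 1. Every safe pair is one of the sets $N(\ell)$. In particular, distinct safe pairs are disjoint.}

Let $\{i,j\}$ be safe, and let $k\notin\{i,j\}$ with $Q_k\ne0$. Then the weights of $S\setminus\{x_k\}$ form a good multiset, so by safety there is a regular monomial $u$ on $S\setminus\{x_k\}$ containing $[x_i,x_j]$. Being nonzero in $F$, it spans $P(S\setminus\{x_k\})$. Hence $Q_k=K[u,x_k]\subseteq C_{ij}$. Now choose a line $\ell\ne C_{ij}$. What we have just proved gives $N(\ell)\subseteq\{i,j\}$, and equality holds because $|N(\ell)|\ge2$.

\smallskip
\emph{Step 2. The weights $w_i$ are nonzero and pairwise distinct.}

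They are not all equal, since $A$ is good. If $0\in A$, then by Lemma~\ref{merge} every pair with one zero weight and one nonzero weight is safe. As $n\ge3$, two such pairs overlap, contrary to Step~1. If a nonzero weight $a$ occurs $r\ge2$ times, then $n-1>n-r$, so Lemma~\ref{partner} gives $b$ such that every pair with weights $a,b$ is safe. Again two such pairs overlap.

\smallskip
\emph{Step 3. The Fibonacci recurrence.}

Suppose that a pair $\{i,j\}$ is not safe. By Lemma~\ref{merge}, applied to a multiset $B$ of size $n-1$, some weight $h\notin\{w_i,w_j\}$ occurs in $B$ at least $(n-2)/2$ times. The weights are distinct and $n\ge4$, so $n=4$ and equality holds. Thus $w_i+w_j=h$ is one of the other two weights.

Take lines $\ell\ne\ell'$ and renumber the variables so that $1,3\in N(\ell)$ and $2,4\in N(\ell')$. By Step~1, none of the pairs $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$ is safe. Therefore $n=4$ and, with indices taken modulo $4$,
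\[
w_i+w_{i+1}\in\{w_{i+2},w_{i+3}\}\qquad\text{for all }i.
\]
After interchanging $1\leftrightarrow2$, $3\leftrightarrow4$ and $\ell\leftrightarrow\ell'$ if necessary, we have $w_1+w_2=w_3$. Whenever $w_i+w_{i+1}=w_{i+2}$, the sum $w_{i+1}+w_{i+2}=w_i+2w_{i+1}$ differs from $w_i$, and so it equals $w_{i+3}$. Hence $w_i+w_{i+1}=w_{i+2}$ for all $i$. From $w_1=w_3+w_4=2w_1+3w_2$ and $w_2=w_4+w_1$ we obtain
\begin{equation}\label{fib}
(w_1,w_2,w_3,w_4)=(-3w_2,\,w_2,\,-2w_2,\,-w_2),\qquad 5w_2=0.
\end{equation}
Since $w_2\ne0$ and $\chr K\ne5$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $J=I$. By Proposition~\ref{dim}, each $P(S)$ is either zero or spanned by one regular monomial. By Lemma~\ref{basic}(ii), the map induced by $\varepsilon$ is therefore injective on $P(S)$. So every multilinear identity of $U_1$ lies in $I$, and Lemma~\ref{basic}(i) gives $T_\Z(U_1)=I$.
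\end{proof}

\section{$\Z$-Graded identities of $U_1$ over an infinite field of characteristic five}

Equation \eqref{fib} shows where an additional identity is needed.

\begin{theorem}\label{five}
Let $K$ be an infinite field of characteristic $5$. A basis of the $\Z$-graded identities of $U_1$ is given by \eqref{id2}, \eqref{id3} and
\begin{equation}\label{id4}
[y_1,y_3,y_2,y_4]+2[y_1,y_2,y_4,y_3],
\end{equation}
where $y_i=x_i^{a_i}$ and $a_i\equiv i\pmod5$ for $i=1,2,3,4$.
\end{theorem}

\begin{proof}
Put $m=a_1+a_2+a_3+a_4$. Under $\varepsilon$, the two monomials in \eqref{id4} take the values $3e_m$ and $e_m$. So both are regular, and \eqref{id4} is an identity of $U_1$. Let $J$ be the $T_\Z$-ideal generated by the three families. As in the proof of Theorem~\ref{main}, it suffices to show that $\dim P(S)\le1$ for this $J$.

For a minimal counterexample, the proof of Proposition~\ref{dim} applies up to and including \eqref{fib}. Thus $n=4$, the weights are the four nonzero residues modulo $5$, and $N(\ell)=\{1,3\}$, $N(\ell')=\{2,4\}$ with $w_1+w_3=w_2+w_4=0$. As $3+4\ne0$ in $K$, the spaces $Q_k$ belonging to the variables of weights $3$ and $4$ are different lines. But \eqref{id4} says that a nonzero monomial ending in one of these variables is proportional to a monomial ending in the other, a contradiction.
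\end{proof}

The identities of $W_1$ follow at once in every characteristic other than two. In characteristic zero the basis below is that of \cite[Theorem~1]{FKK}.

\begin{corollary}\label{w1}
The variables $x_1^c$ with $c\le-2$, together with \eqref{id2}, \eqref{id3} and, if $\chr K=5$, with \eqref{id4}, form a basis of the $\Z$-graded identities of $W_1$.
\end{corollary}

\begin{proof}
All these polynomials are identities of $W_1$. Let $f$ be a multihomogeneous identity of $W_1$. If $f$ involves a variable of degree $c\le-2$, it is a consequence of $x_1^c$. Otherwise $\varepsilon(f)$ is an evaluation of $f$ in $W_1$, so it vanishes, and $f\in T_\Z(U_1)$ by Lemma~\ref{basic}(i). Now apply Theorem~\ref{main} or Theorem~\ref{five}.
\end{proof}

\section{Independence of graded identities}

We first show that \eqref{id4} cannot be omitted. The example uses the Virasoro cocycle, which goes back to Block \cite{B}. The factorization in its proof also occurs, in characteristic zero, in \cite[Section~2]{FR}.

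\begin{proposition}
Let $\chr K=5$. None of the identities \eqref{id4} is a consequence of \eqref{id2} and \eqref{id3}.
\end{proposition}

\begin{proof}
Let $V$ have a basis consisting of elements $e_a$ of degree $a\in\Z$ and central elements $z_m$ of degree $m\in5\Z$. Put $z_m=0$ for $m\notin5\Z$, and define
\[
[e_a,e_b]=(b-a)e_{a+b}+a^3z_{a+b}.
\]
This product is skew-symmetric and satisfies \eqref{id2}. The Jacobi identity and \eqref{id3} need only be checked on $e_a,e_b,e_c$ with $m=a+b+c\in5\Z$, since in other degrees no central term appears. For such a triple,
\[
[e_a,e_b,e_c]=(b-a)(2c\,e_m-c^3z_m).
\]
The cyclic sum vanishes because
\[
(b-a)c^3+(c-b)a^3+(a-c)b^3=(a-b)(b-c)(c-a)(a+b+c).
\]
So $V$ is a graded Lie algebra. Moreover $\alpha=2b(c-a)$ and $\beta=2c(b-a)$ in $K$, whence
\[
\alpha[e_a,e_b,e_c]-\beta[e_a,e_c,e_b]=-2abc(b-a)(c-a)(b-c)z_m.
\]
This is zero, since three distinct nonzero residues modulo $5$ never have sum zero. Thus $V$ satisfies \eqref{id3}. On the other hand, substituting $e_{a_i}$ for $y_i$ in \eqref{id4} gives, with $m=a_1+a_2+a_3+a_4$,
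\[
(3e_m+z_m)+2(e_m+3z_m)=2z_m\ne0.\qedhere
\]
\end{proof}

The components of $V$ of positive degree span a subalgebra in which \eqref{id4} still fails for $a_i=i$. Hence the family \eqref{id4} cannot be omitted from Corollary~\ref{w1} either.

For completeness we include the other conclusion of \cite{FK} about $U_1$. The test algebra is taken from \cite[Lemma~11]{FKK}.

\begin{proposition}
The $T_\Z$-ideal $T_\Z(U_1)$ is not finitely generated.
\end{proposition}

\begin{proof}
Given finitely many identities of $U_1$, choose $r>0$ such that none of them involves a variable of degree $r$. Let $H$ be the Heisenberg algebra with basis $u,v,[u,v]$, in degrees $r,r,2r$. Under a graded substitution in $H$, all the variables of the given identities take central values. Identities of $U_1$ have no linear terms, so the given ones hold in $H$. But $[x_1^r,x_2^r]$ does not.
\end{proof}

\end{document}
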